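\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title[Representation functions with infinite exceptional sets]{Dense sets with prescribed representation functions and infinite exceptional sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $\A$ of integers, $r_{\A,h}(n)$ is the number of ways to write $n$ as an unordered sum of $h$ elements of $\A$. Cilleruelo and Nathanson showed that if $f(n)\ge g$ with finitely many exceptions, then $f=r_{\A,h}$ for a set with $\A(x)\gg\B(x\epsilon(x))$. Here $\B$ is any $B_h[g]$ sequence and $\epsilon(x)\to0$ arbitrarily slowly.

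We obtain the same conclusion with as many as $x^{1/h}/\log x$ exceptions in $[-x,x]$, and we show that the exponent $1/h$ is best possible. Thinner sequences $\B$ tolerate more exceptions. As a consequence, for $h=2$ and functions with $O(x^\beta)$ zeros, the optimal growth exponent of $\A$ is $1-\beta$ whenever $2-\sqrt2\le\beta<1$. We also weaken the hypothesis on $\B$, and we prove that for $(h,g)\ne(2,1)$ no transformation of the kind used by Cilleruelo and Nathanson can avoid the loss $\epsilon(x)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $h\ge2$ and $g\ge1$. Given $\A\subseteq\Z$, we write $r_{\A,h}(n)$ for the number of multisets of $h$ elements of $\A$ with sum $n$. This \emph{representation function} takes values in $\mathbf N=\N\cup\{0,\infty\}$. We write $h\A$ for the set of all such sums, and $\A(x)$ for the number of $a\in\A$ with $|a|\le x$. A \emph{$B_h[g]$ sequence} is an infinite set $\B$ of positive integers with $r_{\B,h}\le g$, and $B_h$ means $B_h[1]$. Counting sums gives $\B(x)\ll x^{1/h}$. Throughout, $\epsilon(x)$ is an arbitrary positive function that decreases to $0$.

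Nathanson \cite{Nath} proved that every $f:\Z\to\mathbf N$ with finitely many zeros equals $r_{\A,h}$ for a set with $\A(x)\gg x^{1/(2h-1)}$. \L uczak and Schoen \cite{LS} obtained such sets by enlarging special $B_h$ sequences. Cilleruelo and Nathanson \cite[Theorem 1]{CN} showed that if the \emph{exceptional set}
\[
\E=\{n\in\Z: f(n)<g\}
\]
is finite, then one can have $\A(x)\gg\B(x\epsilon(x))$ for any given $B_h[g]$ sequence $\B$. Hegarty \cite{Heg} proved that $f$ is still a representation function if its zeros have density zero, but his construction gives no lower bound for $\A(x)$. For recent work on the analogous problem for differences, see Ma and Wu \cite{MW}.

\smallskip

Our main theorem extends the theorem of Cilleruelo and Nathanson to infinite exceptional sets. The values of $f$ on $\E$ are unrestricted, and they may all be zero.

\begin{Th}\label{main}
Let $\B$ be a $B_h[g]$ sequence, and let $f:\Z\to\mathbf N$ be a function whose exceptional set satisfies
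\begin{equation}\label{hyp}
\int_1^\infty \E(x)\min\{\E(x),\B(x)\}^{h-1}\,\frac{dx}{x^2}<\infty .
\end{equation}
Then there is a set $\A$ of integers with
\[
r_{\A,h}=f\qquad\text{and}\qquad \A(x)\ge(1-o(1))\,\B(x\epsilon(x)).
\]
\end{Th}

Condition \eqref{hyp} holds for every $\B$ if $\E(x)\ll x^{1/h}(\log x)^{-c}$ with $c>1/h$. It also holds if $\E(x)\B(x)^{h-1}\ll x/\log^2x$. The next result shows that the powers of $x$ in these conditions are the right ones.

\begin{Th}\label{upper}
For every $0<\beta<1$ there is a set $\E\subseteq\Z$ with $\E(x)\ll x^\beta$ such that
\[
\A(x)\ll (x^{1-\beta}\log x)^{1/(h-1)}
\]
whenever $r_{\A,h}$ is bounded and vanishes on $\E$.
\end{Th}

Wang and Yang \cite{WY} constructed, for every $h\ge2$, a $B_h$ sequence with $\limsup\B(x)/x^{1/h}>0$. Take $\beta>1/h$ in Theorem \ref{upper}, and let $f$ be $0$ on $\E$ and $g$ elsewhere. The conclusion of Theorem \ref{main} then fails for their sequence and $\epsilon(x)=1/\log x$.

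\smallskip

Ruzsa \cite{Ruzsa} for $h=2$, and Cilleruelo \cite{Cil} for $h\ge3$, constructed $B_h$ sequences with
\[
\B(x)=x^{c_h+o(1)},\qquad c_h=\sqrt{(h-1)^2+1}-(h-1).
\]
Applying Theorem \ref{main} to subsequences of these, we obtain the following.

\begin{Cor}\label{c1}
Let $0<\beta<1$, and let $f:\Z\to\mathbf N$ have $O(x^\beta)$ zeros in $[-x,x]$. Then $f=r_{\A,h}$ for a set with
\[
\A(x)\ge x^{\min\{c_h,\,(1-\beta)/(h-1)\}-o(1)}.
\]
For $\beta\ge1-(h-1)c_h$ this exponent is best possible.
\end{Cor}

For example, there is a Sidon set of integers with $\A(x)\ge x^{\sqrt2-1-o(1)}$ whose sumset consists exactly of the non-squares.

Vu \cite{Vu} proved that for every $\varepsilon>0$ there are an integer $g$ and a $B_h[g]$ sequence with $\B(x)\gg x^{1/h-\varepsilon}$. For large $g$ this gives an almost optimal exponent in the whole range of $\beta$.

\begin{Cor}\label{c2}
For every $\varepsilon>0$ there is $g=g(h,\varepsilon)$ with the following property. If $0<\beta<1$ and the exceptional set of $f$ satisfies $\E(x)\ll x^\beta$, then $f=r_{\A,h}$ for a set with
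\[
\A(x)\gg x^{\min\{1/h,\,(1-\beta)/(h-1)\}-\varepsilon}.
\]
The minimum cannot be replaced by a larger number.
\end{Cor}

When $\E$ is finite we can instead relax the hypothesis on $\B$, and so take advantage of the large values of $f$.

\begin{Th}\label{subset}
Suppose that $\liminf_{|n|\to\infty}f(n)\ge g$, and let $\B\subseteq\Z$ be an infinite set with $r_{\B,h}\le f$ and $r_{\B,h-1}\le g$. There is a set $\A$ with $r_{\A,h}=f$ and
\[
(\A\cap\B)(x)\ge\epsilon(x)\B(cx)\qquad\text{for large }x,
\]
where $c>0$ depends only on $h$. For every $h$ there are $f$ and $\B$ as above, with $g=1$, such that no set with $r_{\A,h}=f$ satisfies $\A(x)\gg\B(c'x)$ for any $c'>0$.
\end{Th}

For $h=2$ the condition $r_{\B,h-1}\le g$ is automatic. Thus, for every $f$ with finitely many zeros, the solutions of $r_{\A,2}=f$ can be almost as dense as those of $r_{\B,2}\le f$.

\smallskip

Finally we ask whether $\epsilon(x)$ is needed in the original setting of \cite{CN}. The set constructed there contains all but finitely many elements of $T(\B)$, where $T:\N\to\Z$ is a map such that
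\begin{equation}\label{P}
\sum_{i=1}^hT(b_i)=\sum_{i=1}^hT(b_i')\quad\Longrightarrow\quad\sum_{i=1}^hb_i=\sum_{i=1}^hb_i' .
\end{equation}
The loss arises because $T(n)/n$ is unbounded. We show that this cannot be avoided, even if only a positive proportion of $\B$ is to be kept.

\begin{Th}\label{loss}
Let $(h,g)\ne(2,1)$. There is a $B_h[g]$ sequence $\B$ with the following property. If $T:\N\to\Z$ satisfies \eqref{P} and $T(n)=O(n)$, and if $r_{\A,h}$ is bounded and has finitely many zeros, then
\[
\liminf_{x\to\infty}\frac{\#\{b\in\B: b\le x,\ T(b)\in\A\}}{\B(x)}=0.
\]
\end{Th}

For $h=2$, the bound $\A(x)\gg\B(x/3)$ is stated without proof in \cite[Theorem 2]{CN}, with a reference to the method of \cite{CN2}, which keeps almost all of $\{3b:b\in\B\}$. By Theorem \ref{loss}, such a construction can work for all $\B$ and $f$ only when $g=1$.

We leave two questions open. Theorem \ref{loss} concerns sets built from an image of $\B$, and it does not decide whether, in the setting of \cite{CN}, some unrelated set $\A$ always satisfies $\A(x)\gg\B(cx)$. Also, we do not know whether the conclusion of Theorem \ref{main} holds whenever $\E(x)\ll x^{1/h}$.

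\smallskip

The Inserting Zeros Transformation and the recursion in \S2 are due to Cilleruelo and Nathanson. To prove Theorem \ref{main} we dilate their whole construction by one random real number and delete the elements that produce sums in $\E$. A random real dilation followed by deletion was used by Ruzsa \cite{Ruzsa} for a different purpose.

\section{The Completion Procedure}

This section puts the recursion of \cite{CN} in the form that we need. Let $\|y\|$ be the distance from $y$ to $\Z$, and let
\[
\tau=\frac1{2h^2},\qquad \delta=\frac1{16h^3}.
\]
Fix a sequence $(z_k)_{k\ge1}$ of integers, with $|z_k|\le k$, in which every integer occurs infinitely often. We let $r_{\C,0}$ be the indicator function of $\{0\}$. Adding copies of a fixed element shows that $r_{\C,j}\le g$ implies $r_{\C,i}\le g$ for all $i<j$.

\begin{defn}
Given $\C\subseteq\Z$ and positive integers $u_k$ for $k\ge k_0$, put
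\[
v_k=z_k-(h-1)u_k,\qquad \C_k=\C\cup\{u_l,v_l:k_0\le l\le k\}.
\]
The sequence $(u_k)$ is \emph{admissible} for $\C$ if there are real numbers $\theta_k>0$ with
\[
|\theta_ku_k-\tau|\le\delta/h,\qquad \|\theta_ky\|\le\delta\quad\text{for all }y\in\C_{k-1}\cup\{z_k\}.
\]
\end{defn}

Admissibility is preserved if we shrink $\C$ or increase $k_0$. In the rest of this section $(u_k)$ is admissible for $\C$.

\begin{lemma}\label{sep}
Let $n=y_1+\cdots+y_i+su_k+tv_k$, where $y_1,\dots,y_i\in\C_{k-1}$, $s,t\ge0$ and $i+s+t\le h$. Then $n$ and $k$ determine $(s,t)$, except that $(0,0)$ and $(h-1,1)$ may both occur. If $(s,t)$ is neither of these pairs, then $|n|\ge u_k/2$.
\end{lemma}

\begin{proof}
Put $\kappa=s-(h-1)t$, so that $h-h^2\le\kappa\le h$ and $n=y_1+\cdots+y_i+tz_k+\kappa u_k$. Then
\[
\|\theta_kn-\kappa\tau\|\le h\delta+h^2\delta/h=\tau/4.
\]
The possible numbers $\kappa\tau$ lie in an interval of length $1/2$, so they are at least $\tau$ apart modulo $1$. Hence $n$ determines $\kappa$. If $(s,t)$ and $(s',t')$ give the same $\kappa$ and $t'>t$, then $s'+t'=s+t+h(t'-t)$. This forces $(s,t)=(0,0)$ and $(s',t')=(h-1,1)$. For every other pair we have $\kappa\ne0$, and so $\theta_k|n|\ge3\tau/4\ge\theta_ku_k/2$.
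\end{proof}

In particular $u_k\ne v_k$, and neither belongs to $\C_{k-1}$. A \emph{tuple} is a multiset of $h$ elements of $\bigcup_k\C_k$. It is \emph{planted} if it consists of $v_k$ and $h-1$ copies of $u_k$, in which case its sum is $z_k$. It is \emph{mixed} if it is neither planted nor contained in $\C$. The \emph{level} of a mixed tuple is the largest $k$ for which it contains $u_k$ or $v_k$.

\begin{lemma}\label{mult}
Suppose that $r_{\C,h-1}\le g$. If $n$ is the sum of a mixed tuple of level $k$, then $r_{\C_k,h}(n)\le g$. If moreover $r_{\C,h}\le g$, then every integer is the sum of at most $g$ tuples that are not planted.
\end{lemma}

\begin{proof}
For $j\le h$ we have
\[
r_{\C_k,j}(n)=\sum_{s+t\le j}r_{\C_{k-1},j-s-t}(n-su_k-tv_k).
\]
If $j<h$, at most one term is nonzero, by Lemma \ref{sep}. Hence $r_{\C_k,j}\le g$ for all $j<h$, by induction on $k$. If $j=h$ and $n$ is the sum of a mixed tuple of level $k$, there is again only one nonzero term, and it has $s+t>0$. This proves the first claim.

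For the second, suppose that $g+1$ tuples that are not planted have the same sum. One of them is mixed, and the first claim fails for the largest level that occurs.
\end{proof}

\begin{prop}\label{complete}
Suppose that $r_{\C,h-1}\le g$, that $r_{\C,h}\le f$, and that $f(n)\ge g$ whenever $n$ is the sum of a mixed tuple. Then $r_{\A,h}=f$ for some $\A\supseteq\C$.
\end{prop}

\begin{proof}
Start with $\A_{k_0-1}=\C$. Put $\A_k=\A_{k-1}\cup\{u_k,v_k\}$ if $r_{\A_{k-1},h}(z_k)<f(z_k)$, and $\A_k=\A_{k-1}$ otherwise.

We check by induction that $r_{\A_k,h}\le f$. If $n$ is the sum of a mixed tuple of level $k$, then $r_{\A_k,h}(n)\le g\le f(n)$ by Lemma \ref{mult}. For any other $n$, the only possible new representation is the planted one of $z_k$, and this is added only when $z_k$ has fewer than $f(z_k)$ representations.

Thus $\A=\bigcup\A_k$ satisfies $r_{\A,h}\le f$. If $r_{\A,h}(n)<f(n)$, then $r_{\A,h}(n)$ is finite, although each of the infinitely many $k$ with $z_k=n$ adds a representation. This is a contradiction.
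\end{proof}

\section{Proof of Theorem \ref{main}}

Implied constants in this section depend only on $h$ and $g$. The function
\[
G(x)=\E(x)\min\{\E(x),\B(x)\}^{h-1}
\]
is nondecreasing, so \eqref{hyp} gives
\begin{equation}\label{G}
G(x)=o(x),\qquad \sum_{j\ge1}2^{-j}G(2h^22^j)<\infty.
\end{equation}
If $\E(x)\ge\B(x)$, then $\E(x)\B(x)^{h-1}=G(x)$. Otherwise $\E(x)=G(x)^{1/h}$, while $\B(x)\ll x^{1/h}$. In both cases
\begin{equation}\label{small}
\E(x)\B(x)^{h-1}=o(x).
\end{equation}

\subsection{The random sequences}
Let $L=2/\delta=32h^3$. We choose powers of two $1=q_0<q_1<\cdots$ and put $m_k=L^kq_k$. By \eqref{small}, we can make them grow so fast that, for $k\ge1$,
\begin{gather}
m_k\ge L^2(k+m_{k-1}),\qquad \B(q_k-1)\ge2k,\qquad \epsilon(q_k)\le L^{-k}/(4h),\label{q1}\\
\E(2h^2m_k)\B(m_k)^{h-1}\le2^{-k}m_k.\label{q2}
\end{gather}

For $b\in\N$, let $b^{(k)}$ be the sum of those powers of two in the binary expansion of $b$ that lie in $[q_k,q_{k+1})$. Following \cite{CN}, put
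\[
T(b)=\sum_{k\ge0}L^kb^{(k)}.
\]
For $k\ge1$, the least nonnegative residue of $T(b)$ modulo $m_k$ is
\begin{equation}\label{res}
\sum_{j<k}L^jb^{(j)}<m_k/L.
\end{equation}
Since $L>h$, the residues of $T(b_1)+\cdots+T(b_h)$ modulo the $m_k$ determine all the sums $b_1^{(j)}+\cdots+b_h^{(j)}$. Hence $T$ satisfies \eqref{P}. In particular $T$ is injective, and $\D=T(\B)$ is a $B_h[g]$ sequence. We also have
\begin{equation}\label{D}
\D(x)\le\B(x),\qquad \D(m_k)\ge\B(q_k-1)\ge2k.
\end{equation}

Choose $\alpha$ uniformly at random in $[h,2h]$, and define
\[
\C=\{\lfloor\alpha d\rfloor:d\in\D\},\qquad u_k=\lfloor\alpha\tau m_k\rfloor,\qquad\theta_k=\frac1{\alpha m_k}\qquad(k\ge1).
\]
If two sums of $h$ numbers $\lfloor\alpha d\rfloor$ agree, the corresponding sums of the integers $d$ differ by less than $h/\alpha\le1$. So $\C$ is a $B_h[g]$ sequence for every $\alpha$.

From \eqref{q1} we get
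\[
\frac{m_k}{4h}\le u_k\le\frac{m_k}h,\qquad |v_k|\le m_k,\qquad |\theta_ku_k-\tau|\le\theta_k\le L^{-2}.
\]
We also get $\theta_k|y|\le L^{-2}$ when $y$ is $z_k$, or $u_l$ or $v_l$ with $l<k$. By \eqref{res}, $\|\theta_k\lfloor\alpha d\rfloor\|\le1/L+\theta_k\le\delta$. Therefore $(u_k)$ is admissible for $\C$, for every $\alpha$.

\subsection{Sums in the exceptional set}
We regard each element $\lfloor\alpha d\rfloor$, $u_k$, $v_k$, and hence each tuple, as a function of $\alpha$. The \emph{height} of $\lfloor\alpha d\rfloor$ is $d$, and the height of $u_k$ and of $v_k$ is $m_k$. By \eqref{D}, at most $2\D(x)$ elements have height at most $x$. In each tuple we fix an element of greatest height, independently of $\alpha$, and call it the \emph{top}.

\begin{lemma}\label{prob}
Let $n(\alpha)$ be the sum of a tuple that is not planted and whose top has height $H$. Then $|n(\alpha)|\le2h^2H$, and $\mathbb P(n(\alpha)=e)\ll1/H$ for every integer $e$.
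\end{lemma}

\begin{proof}
Each term has absolute value at most $2hH$, which gives the first claim. Removing the integer parts, write
\[
n(\alpha)=\alpha\sigma+\zeta+\xi(\alpha),\qquad|\xi(\alpha)|\le h^2.
\]
Here $\sigma$ and $\zeta$ do not depend on $\alpha$, and $\zeta$ is the sum of the numbers $z_l$ coming from the terms $v_l$. It suffices to prove that $|\sigma|\gg H$.

If the tuple lies in $\C$, then $\sigma\ge H$. Suppose that it is mixed of level $k$. The terms $u_l$ and $v_l$ contribute at most $h^2\tau m_k=m_k/2$ to $\sigma$ in absolute value. If $H>m_k$, it follows that $\sigma\ge H/2$. If $H=m_k$, then Lemma \ref{sep} and \eqref{q1} give
\[
2h|\sigma|\ge|n(\alpha)|-hk-h^2\ge\frac{m_k}{8h}-hk-h^2\ge\frac{m_k}{16h}.\qedhere
\]
\end{proof}

Call an element \emph{bad} if it is the top of a tuple that is not planted and has its sum in $\E$. By Lemma \ref{prob}, an element of height $H$ is bad with probability
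\begin{equation}\label{bad}
\ll \D(H)^{h-1}\E(2h^2H)/H.
\end{equation}
Put $D_j=\D(2^j)$ and $E_j=\E(2h^22^j)$. Let $N_j$ be the number of bad elements of $\C$ of height at most $2^j$.

\begin{lemma}\label{few}
Almost surely, only finitely many of the $u_k$ and $v_k$ are bad, and $N_j=o(D_j)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{bad}, \eqref{q2} and the Borel--Cantelli lemma.

For the second, fix $0<\eta<1$, and call $j$ \emph{heavy} if $E_j>\eta D_j$. By Lemmas \ref{mult} and \ref{prob} we always have $N_j\le gE_j$. Hence $N_j\le g\eta D_j$ if $j$ is not heavy. If $j$ is heavy and $D_j>D_{j-1}$, then by \eqref{bad} the quotient $(N_j-N_{j-1})/(D_j-D_{j-1})$ has expectation
\[
\ll2^{-j}E_jD_j^{h-1}\le\eta^{1-h}2^{-j}G(2h^22^j).
\]
These bounds are summable by \eqref{G}. So almost surely there is $j_0$ such that
\[
N_j-N_{j-1}\le\eta(D_j-D_{j-1})\qquad\text{for all heavy }j>j_0.
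\]
Given $J>j_0$, let $i$ be the largest index in $[j_0,J]$ that equals $j_0$ or is not heavy. Then
\[
N_J\le N_i+\eta D_J\le D_{j_0}+(g+1)\eta D_J.
\]
Now let $\eta$ run through a sequence tending to $0$.
\end{proof}

\subsection{The set $\A$ and its density}
Fix $\alpha$ as in Lemma \ref{few}, and choose $k_0$ so that no $u_k$ or $v_k$ with $k\ge k_0$ is bad. Let $\C'$ consist of the elements of $\C$ that are not bad. The sequence $(u_k)_{k\ge k_0}$ is admissible for $\C'$, and among the remaining tuples only planted ones can have a sum in $\E$. Thus $r_{\C',h}$ vanishes on $\E$ and is at most $g$ elsewhere, and $f\ge g$ at the sum of every remaining mixed tuple. Proposition \ref{complete} gives $\A\supseteq\C'$ with $r_{\A,h}=f$.

For large $x$, choose $J$ and $k$ with $x/(4h)<2^J\le x/(2h)$ and $q_k\le x<q_{k+1}$. If $b\le x\epsilon(x)$, then $T(b)\le L^kb\le x/(4h)$ by \eqref{q1}. Hence
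\[
\A(x)\ge D_J-N_J=(1-o(1))D_J\ge(1-o(1))\B(x\epsilon(x)).
\]
This proves Theorem \ref{main}.

\section{Proofs of Theorem \ref{upper} and the corollaries}

\begin{proof}[Proof of Theorem \ref{upper}]
We use the union bound familiar from random Cayley sum graphs (see \cite{Green}). Put each integer $n$ in $\E$ independently with probability $(1+|n|)^{\beta-1}$. By Chebyshev's inequality along powers of two, $\E(x)\ll x^\beta$ almost surely.

Fix $g$. For an integer $x\ge2$, let $N=\lceil K(x^{1-\beta}\log x)^{1/(h-1)}\rceil$. If $S\subseteq[-x,x]$ has $N$ elements and $r_{S,h}\le g$, then $|hS|\ge N^h/(h!\,g)$. So $hS$ misses $\E$ with probability at most
\[
\exp\bigl(-(1+hx)^{\beta-1}N^h/(h!\,g)\bigr)\le(2x+1)^{-3N},
\]
provided that $K=K(h,g)$ is large. There are at most $(2x+1)^N$ such sets $S$. By the Borel--Cantelli lemma, almost surely $hS$ meets $\E$ for every such $S$ once $x$ is large. We take a set $\E$ for which this holds for every $g$.
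\end{proof}

\begin{proof}[Proof of Corollaries \ref{c1} and \ref{c2}]
Let $\B$ be a $B_h[g]$ sequence, and put $\Phi(x)=(x^{1-\beta}/\log^2x)^{1/(h-1)}$. Discard finitely many elements, so that $\Phi$ increases on $[\min\B,\infty)$. Go through $\B$ in increasing order, keeping $b$ unless this makes the number of elements kept exceed $\Phi(b)$. The resulting set $\B'$ has $\B'(x)\le\Phi(x)$ for large $x$, so it satisfies \eqref{hyp}. By considering the last rejected element $y\le x$, we see that either
\[
\B'(x)\ge\B(x)/2,\quad\text{or}\quad\B'(x)\ge\Phi(y)-1\ \text{ for some $y$ with }\B(y)>\B(x)/2.
\]

For Corollary \ref{c1}, take $g=1$ and $\B(x)=x^{c_h+o(1)}$. The second alternative then has $y\ge x^{1-o(1)}$. For Corollary \ref{c2}, assume $\varepsilon<1$ and take $\B(x)\gg x^{(1-\varepsilon/2)/h}$. The second alternative then has $y\gg x^{1-\varepsilon/2}$. In both cases apply Theorem \ref{main} to $\B'$ with $\epsilon(x)=1/\log(x+2)$.

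For optimality, let $f$ be $0$ on the set of Theorem \ref{upper} and $g$ elsewhere, and recall that $r_{\A,h}\le g$ implies $\A(x)\ll x^{1/h}$.
\end{proof}

\section{Proof of Theorem \ref{subset}}

\subsection{The construction}
Fix $r$ with $2^r\ge4/\delta$, and let $S_i=\{b\in\B:2^i\le|b|<2^{i+1}\}$ for $i\ge0$. There is a set $I$ of indices, any two at least $r$ apart, such that for every $i$ some $i'\in I$ has $|i-i'|<r$ and $|S_{i'}|\ge|S_i|$. Indeed, in a finite range of indices one can select greedily in order of decreasing $|S_i|$, and a diagonal argument gives $I$. Each $i'$ serves fewer than $2r$ indices $i$, so
\begin{equation}\label{shell}
\sum_{i\in I,\ 2^{i+1}\le x}|S_i|\ge\frac{\B(2^{-r}x)-1}{2r}.
\end{equation}

The next lemma uses the classical nested interval argument for lacunary sequences.

\begin{lemma}\label{nest}
Let $i_0\in I$, and let $S_i'\subseteq S_i$ for $i\in I$. There is $\theta\in(0,\delta2^{-i_0-1}]$ such that $\|\theta b\|\le\delta$ for all $b\in S_i'$ when $i\le i_0$, and for at least $\delta|S_i'|/2$ elements $b\in S_i'$ when $i>i_0$.
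\end{lemma}

\begin{proof}
We construct nested closed intervals $J_i$ of length $\delta2^{-i-2}$, for $i\ge i_0$ in $I$. Start with $J_{i_0}=[\delta2^{-i_0-2},\delta2^{-i_0-1}]$, which takes care of all $i\le i_0$.

Let $i'$ be the successor of $i$ in $I$. For $b\in S_{i'}'$ the interval $J_i$ has length at least $1/|b|$, so $\|\theta b\|\le\delta/2$ on a proportion at least $\delta/2$ of $J_i$. By averaging, some $\theta'\in J_i$ satisfies $\|\theta'b\|\le\delta/2$ for at least $\delta|S_{i'}'|/2$ elements $b$. Choose $J_{i'}\subseteq J_i$ containing $\theta'$. For these elements, $\|\theta b\|\le\delta$ throughout $J_{i'}$. Finally take $\theta\in\bigcap J_i$.
\end{proof}

Choose $i_1<i_2<\cdots$ in $I$ with $\epsilon(2^{i_l})\le(\delta/2)^l/(4r)$. Starting from $\bigcup_{i\in I}S_i$, apply Lemma \ref{nest} with $i_0=i_1,i_2,\dots$ in turn, each time discarding the elements with $\|\theta b\|>\delta$. Let $\C$ be the set that remains. If $2^{i_l}\le x<2^{i_{l+1}}$, each set counted in \eqref{shell} is thinned at most $l$ times. Hence $\C(x)\ge\epsilon(x)\B(2^{-r}x)$ for large $x$.

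There are arbitrarily small $\theta>0$ with $\|\theta y\|\le\delta$ for all $y\in\C$. Choose $\theta_k$ among them recursively, and put $u_k=\lfloor\tau/\theta_k\rfloor$. If each $\theta_k$ is small enough, then $(u_k)$ is admissible for $\C$, and $f(n)\ge g$ for $|n|\ge u_k/2$. Lemma \ref{sep} and Proposition \ref{complete} now give the required set $\A$.

\subsection{The factor $\epsilon(x)$ is needed}
Let $q=h+2$. Put $f(n)=\infty$ if $q\mid n$ or $n=1$, and $f(n)=1$ otherwise. Let $\B$ be a set of positive multiples of $q$ with $r_{\B,h-1}\le1$ and $\limsup\B(x)/x^{1/(h-1)}>0$. Such a set exists trivially for $h=2$, and by \cite{WY} for $h\ge3$. It suffices to show that $r_{\A,h}=f$ implies $\A(x)=o(x^{1/(h-1)})$.

Suppose not. Then the part $\A'$ of $\A$ in some class $s$ modulo $q$ satisfies $\limsup\A'(x)^{h-1}/x>0$. Let $U$ be the set of $u\in\A$ with $q\nmid u+(h-1)s$. Fix $N$ elements of $U$, and consider the multisets formed by one of them and $h-1$ elements of $\A'\cap[-x,x]$. Their sums are not multiples of $q$, so those different from $1$ are distinct. For large $x$ this gives
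\[
N\bigl(\A'(x)^{h-1}/h!-\A'(x)^{h-2}\bigr)\le2hx+1.
\]
Hence $U$ is finite. Since $\A'$ is infinite, we get $q\mid hs$ and $U=\A\setminus\A'$.

Every representation of $1$ therefore uses an element of $U$, and so $r_{\A,h-1}(1-u)=\infty$ for some $u\in U$. Then $f(1-u+a)=\infty$ for all $a\in\A$, and every $a\ne u$ in $\A$ is congruent to $u-1$. Thus $h\A$ meets at most $h+1$ classes modulo $q$. This contradicts $f\ge1$.

\section{Proof of Theorem \ref{loss}}

A set $\{w_1,w_2,\dots\}$ of nonzero integers is \emph{lacunary} if $|w_{i+1}|\ge4h|w_i|$ for all $i$. A set of integers is \emph{syndetic} if it meets every sufficiently long interval.

\begin{defn}
A sequence $\B$ \emph{traps} a set $W$ if, for every $t\in\N$, there are arbitrarily large $x$ with the following property. For every $\B'\subseteq\B\cap[1,x]$ with $|\B'|\ge3\B(x)/t$, some integer $n$ satisfies $n-w\in(h-1)\B'$ for $t$ different $w\in W$.
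\end{defn}

\begin{prop}\label{trap}
If $(h,g)\ne(2,1)$, there is a $B_h[g]$ sequence $\B$ with the following property. Every $Y\subseteq\Z$ such that $hY$ is syndetic has an infinite subset $W_0$ all of whose infinite lacunary subsets are trapped by $\B$.
\end{prop}

\subsection{Reduction to Proposition \ref{trap}}

\begin{lemma}\label{linear}
If $T$ satisfies \eqref{P} and $T(n)=O(n)$, then $T(n)=\alpha n+O(1)$ for some real $\alpha\ne0$.
\end{lemma}

\begin{proof}
Let $\Gamma=\{(n,T(n)):n\le x\}$. By \eqref{P}, a point of $\Gamma+\Gamma$ is determined by its second coordinate. Hence $|\Gamma+\Gamma|\le K|\Gamma|$ with $K$ independent of $x$. The Pl\"unnecke--Ruzsa inequality \cite[\S6.5]{TV} gives $|3\Gamma-2\Gamma|\le K^5|\Gamma|$. The translates of $\Gamma$ by the points $(0,d)\in2\Gamma-2\Gamma$ are disjoint, so there are at most $K^5$ such points, for every $x$.

It follows that $S(n)=T(n+1)-T(1)$ satisfies $|S(a+b)-S(a)-S(b)|\le M$ for some constant $M$. Then $|S(ab)-aS(b)|\le aM$, and so $|S(a)/a-S(b)/b|\le M/a+M/b$. Thus $S(n)/n$ has a limit $\alpha$, and $|S(n)-\alpha n|\le M$. Since $T$ is injective, $\alpha\ne0$.
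\end{proof}

Let $\B$ be given by Proposition \ref{trap}, and let $T$ and $\A$ be as in Theorem \ref{loss}. Suppose that the lower limit in the theorem exceeds some $\eta>0$. With $\alpha$ from Lemma \ref{linear}, put $Y=\{\lfloor a/\alpha\rfloor:a\in\A\}$. Since $h\A$ contains all but finitely many integers, $hY$ is syndetic.

For $w\in W_0$ choose $a_w\in\A$ with $\lfloor a_w/\alpha\rfloor=w$. The numbers $a_w-\alpha w$ are bounded, so they vary by less than $1/h$ on some infinite lacunary set $W\subseteq W_0$. Split $\N$ into finitely many classes, say $Q$, on each of which $T(n)-\alpha n$ varies by less than $1/h$.

Let $t\ge3Q/\eta$. For every large $x$, some class contains at least $3\B(x)/t$ elements $b\le x$ of $\B$ with $T(b)\in\A$. Since $\B$ traps $W$, we obtain
\[
n=w+b_{w,1}+\cdots+b_{w,h-1}
\]
for one integer $n$ and $t$ different $w\in W$, where all the $b_{w,i}$ lie in one class and $T(b_{w,i})\in\A$. The $t$ integers $a_w+T(b_{w,1})+\cdots+T(b_{w,h-1})$ differ by less than $1$, so they are equal. Their common value has at least $t/h$ representations. Since $t$ is arbitrary, $r_{\A,h}$ is unbounded, a contradiction.

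It remains to prove Proposition \ref{trap}. We may assume that $g=1$ if $h\ge3$, and that $g=2$ if $h=2$.

\subsection{Finite blocks for $h\ge3$}
We extend functions on a finite set $X$ linearly to $\Q^X$, and we identify subsets of $X$ with their indicator vectors. We write $|\rho|=\sum_{v\in X}|\rho(v)|$.

\begin{lemma}\label{block}
Let $h\ge3$ and $t\in\N$. There is $N(t)$ such that, for every lacunary set $W$ of size $N(t)$, there are a finite nonempty set $X$ and maps $\lambda:X\to\N$ and $\ell:X\to\Z$ with the following properties.
\begin{itemize}
\item[(a)] Every $X'\subseteq X$ with $|X'|\ge2|X|/t$ contains sets $X_w$ of size $h-1$, for $t$ different $w\in W$, such that $\lambda(X_w)$ and $\ell(X_w)+w$ do not depend on $w$.
\item[(b)] Let $\rho\in\Z^X$ with $0<|\rho|\le2h$ and $\lambda(\rho)=0$. Then the entries of $\rho$ have sum zero, and $\ell(\rho)\ne0$. Moreover, either $|\rho|=2h$, or $|\rho|=2h-2$ and $\ell(\rho)\in W-W$.
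\end{itemize}
\end{lemma}

\begin{proof}
Put $k=h-1$. Erd\H os and Hajnal \cite[\S13]{EH} proved that there are $k$-uniform hypergraphs of arbitrarily large girth and arbitrarily small independence ratio. Thus there is a family $\PP$ of $k$-subsets of some set $[m]=\{1,\dots,m\}$ such that
\begin{itemize}
\item every subset of $[m]$ of size at least $m/t$ contains a member of $\PP$;
\item any $e$ members, with $1\le e\le4h^2$, cover at least $(k-1)e+1$ points.
\end{itemize}
Suppose that $e$ such members cover $\nu$ points, of which $\nu_1$ are covered exactly once. Counting incidences gives
\begin{equation}\label{leaf}
\nu_1\ge2\nu-ke\ge(k-2)e+2\ge k.
\end{equation}
If $\nu_1=k$, the first inequality is an equality, so no point is covered more than twice. It also follows from \eqref{leaf} that the indicator vectors $1_p$ of at most $4h^2$ members $p\in\PP$ are linearly independent.

\emph{The construction.} Let $K=t^2|\PP|$ and $N(t)=K|\PP|$. Label the elements of $W$ as $w_{p,s}$, with $p\in\PP$ and $s\in[K]$. Put
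\[
\Omega=[K]^{\PP},\qquad X=\Omega\times[m],\qquad\ell(\omega,i)=-\sum_{p:\ \min p=i}w_{p,\omega_p}.
\]
A \emph{$p$-line} is a set of $K$ points of $\Omega$ that differ only in the coordinate $p$. Let $R\subseteq\Q^X$ be spanned by the vectors
\[
1_{\{\omega\}\times p}-1_{\{\omega'\}\times p},\qquad\text{where $\omega$ and $\omega'$ lie on one $p$-line.}
\]
The sum of the entries is a linear form that vanishes on $R$ and is positive on $X$. Perturb it generically among the rational forms vanishing on $R$, and clear denominators. This gives $\lambda:X\to\N$ that vanishes on $R$, but not at any of the finitely many $\rho\in\Z^X\setminus R$ with $|\rho|\le2h$.

\emph{Proof of} (a). For at least $|\Omega|/t$ points $\omega$, the set $\{i:(\omega,i)\in X'\}$ has at least $m/t$ elements, and so contains a member of $\PP$. Hence some $p$ satisfies $\{\omega\}\times p\subseteq X'$ for at least $|\Omega|/(t|\PP|)$ points $\omega$. Some $p$-line contains $t$ of these points. Along this line both $\lambda(\{\omega\}\times p)$ and $\ell(\{\omega\}\times p)+w_{p,\omega_p}$ are constant.

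\emph{Proof of} (b). We have $\rho\in R$, so the entries of $\rho$ have sum zero and $|\rho|$ is even. For $J\subseteq\PP$ and $\omega\in\Omega$ we have
\begin{equation}\label{span}
\sum_{\omega':\ \omega'|_J=\omega|_J}\rho(\omega',\cdot)\in\operatorname{span}\{1_p:p\in J\},
\end{equation}
because this holds for each generator of $R$.

Let $\Sigma$ be the set of $\omega$ for which the row $\rho(\omega,\cdot)$ is nonzero, so that $|\Sigma|\le2h$. A point of $\Sigma$ can be distinguished from the others by a set $J$ of at most $2h-1$ coordinates. By \eqref{span} we can write
\[
\rho(\omega,\cdot)=\sum_{p\in\QQ}\gamma_p(\omega)1_p\qquad(\omega\in\Omega),
\]
where $1\le|\QQ|\le2h(2h-1)$ and each $\gamma_p$ is a nonzero function supported on $\Sigma$.

We claim that $\gamma_p$ has sum zero on every $p$-line. Given such a line through $\omega$, choose a set $J$ of at most $2h$ coordinates, with $p\notin J$, that distinguishes $\omega$ from the points of $\Sigma$ off the line. The vectors $1_q$ with $q\in\QQ\cup J$ are independent, so the coefficient of $1_p$ in \eqref{span} is zero. This is the claim.

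In particular each $\gamma_p$ is nonzero at two points at least. If a point $i$ lies in exactly one member $p$ of $\QQ$, the column $\rho(\cdot,i)$ equals $\gamma_p$. By \eqref{leaf} there are at least $k$ such columns. Hence $|\rho|\ge2k=2h-2$.

Next, we have
\[
\ell(\rho)=-\sum_{p,s}c_{p,s}w_{p,s},\qquad c_{p,s}=\sum_{\omega:\ \omega_p=s}\rho(\omega,\min p).
\]
The $c_{p,s}$ are integers of absolute value at most $2h$. If $\ell(\rho)=0$, they all vanish, because $W$ is lacunary. The set $\{\omega:\omega_p=s\}$ is a union of $q$-lines for each $q\ne p$. So for $p\in\QQ$, the number $c_{p,s}$ is the sum of $\gamma_p$ over this set. The support of $\gamma_p$ meets at least two of these sets, and it would have to meet each of them in at least two points. This would give $|\rho|\ge4k>2h$. Therefore $\ell(\rho)\ne0$.

Finally, let $|\rho|=2k$. Then exactly $k$ points are covered once by $\QQ$, each of their columns has two nonzero entries, and all other columns vanish. Also, no point is covered more than twice. Let $p\in\QQ$ contain a point that is covered once. Then $\gamma_p=1_{\omega}-1_{\omega'}$, with $\omega$ and $\omega'$ on one $p$-line. If $p$ met another $q\in\QQ$, we would have $\gamma_q=-\gamma_p$, and this function does not have sum zero on the $q$-line through $\omega$. So the points of $p$ are the $k$ points covered once, and $\rho=1_{\{\omega\}\times p}-1_{\{\omega'\}\times p}$. Hence $\ell(\rho)=w_{p,\omega'_p}-w_{p,\omega_p}$.
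\end{proof}

\subsection{The sequence $\B$}
For $h=2$ put $N(t)=t^2$. A \emph{task} is a pair $(t,W)$, where $W$ is a lacunary set of size $N(t)$. If $h=2$, we also require the elements of $W$ to be negative. The \emph{blocks} of a task are the sets
\[
V_M=\{M\lambda(v)+\ell(v):v\in X\}\quad(h\ge3),\qquad V_M=M-W\quad(h=2),
\]
where $M$ is a large integer. By Lemma \ref{block}(b) the map $\lambda$ is injective, so the listed elements are distinct. In both cases,
\begin{equation}\label{rich}
\parbox{0.85\textwidth}{if $V'\subseteq V_M$ and $|V'|\ge2|V_M|/t$, then some $n$ satisfies $n-w\in(h-1)V'$ for $t$ different $w\in W$.}
\end{equation}

For $h\ge3$, the task is \emph{compatible} with a set $F$ if $(W-W)\cap(F-F)=\{0\}$. For $h=2$, it is compatible with $F$ if no translate of $W$ has three elements in $F$.

\begin{lemma}\label{adjoin}
Let $F\subseteq\N$ be a finite nonempty set with $r_{F,h}\le g$. If the task is compatible with $F$ and $M$ is large, then $r_{F\cup V_M,h}\le g$.
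\end{lemma}

\begin{proof}
If $h=2$, the sums with no, one and two terms from $V_M$ lie in disjoint ranges. Those with one such term have at most two representations, by compatibility. Those with two have only one, since $W$ is lacunary.

If $h\ge3$, two different representations of one integer give a relation
\[
M\lambda(\rho)+\ell(\rho)+\sum_{b\in F}\rho'(b)b=0,
\]
where $0<|\rho|+|\rho'|\le2h$ and the entries of $\rho$ and $\rho'$ together have sum zero. We have $\rho\ne0$ because $r_{F,h}\le1$, and $\lambda(\rho)=0$ because $M$ is large. By Lemma \ref{block}(b), $\ell(\rho)\ne0$, so $\rho'\ne0$. Hence $|\rho|=2h-2$, and $\ell(\rho)$ is a nonzero element of $(W-W)\cap(F-F)$. This contradicts compatibility.
\end{proof}

List the tasks so that each occurs infinitely often, and start from the set $\{1\}$. Suppose that the task $(t,W)$ comes up when the current set has $s$ elements. We adjoin blocks of this task one at a time, as long as it is compatible with the current set, and we stop after $ts$ blocks.

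When we adjoin $V_M$ to a set $F$, we take $M$ so large that Lemma \ref{adjoin} applies and
\begin{equation}\label{M}
M\ge5h\bigl(\max F+\max_{w\in W}|w|\bigr).
\end{equation}
If $h\ge3$, we also require
\begin{equation}\label{M2}
|M\lambda(\rho)+\ell(\rho)|\ge3M/4\qquad\text{for all }\rho\in\Z^X\text{ with }0<|\rho|\le h.
\end{equation}
This holds for large $M$ by Lemma \ref{block}(b), since $h<2h-2$. Each block lies above all earlier elements.

Let $\B$ be the resulting set. It is infinite, because every finite set is compatible with some task. So it is a $B_h[g]$ sequence.

Suppose that the task $(t,W)$ is compatible with $\B$. Then all $ts$ blocks are adjoined each time it comes up. Let $x$ be the largest element of these blocks, so that $s\le\B(x)/t$. Any subset of $\B\cap[1,x]$ of size at least $3\B(x)/t$ contains a proportion at least $2/t$ of one of these blocks, and \eqref{rich} applies. Proposition \ref{trap} therefore follows from our last lemma.

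\begin{lemma}
If $hY$ is syndetic, there is an infinite set $W_0\subseteq Y$, consisting of negative integers if $h=2$, such that every task $(t,W)$ with $W\subseteq W_0$ is compatible with $\B$.
\end{lemma}

\begin{proof}
\emph{The case $h\ge3$.} Let $S$ be the set of sums $\pm b_1\pm\cdots\pm b_h$ with $b_i\in\B$. In such a sum, consider the last block whose terms do not cancel identically. Then \eqref{M} and \eqref{M2} show that $S$ misses the interval $(M/4,M/2)$ for every $M$ used in the construction. So no finite union of translates of $S$ is syndetic. Consequently $Y$ is not covered by finitely many translates of $\B$ and $-\B$.

Suppose that no infinite $W_0\subseteq Y$ satisfies
\begin{equation}\label{W0}
(W_0-W_0)\cap(\B-\B)=\{0\}.
\end{equation}
Then there is a maximal finite set $W_1\subseteq Y$ with this property, and $Y\subseteq W_1+\B-\B$. Fix $w\in W_1$, and consider the pairs $(b,b')$ of distinct elements of $\B$ with $w+b-b'\in Y$.

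If $(b_1,b_1')$ and $(b_2,b_2')$ are disjoint pairs, then $(b_1-b_1')-(b_2-b_2')\notin\B-\B$. Indeed, $\B$ is a $B_3$ sequence, so an equation $b_1+b_2'+b_3'=b_1'+b_2+b_3$ would force $b_1=b_3=b_2'$. Thus infinitely many disjoint pairs would give an infinite set satisfying \eqref{W0}. Hence some finite set meets all the pairs, and $Y\cap(w+\B-\B)$ is covered by finitely many translates of $\B$ and $-\B$. As this holds for each $w\in W_1$, we have a contradiction.

\smallskip

\emph{The case $h=2$.} The set $Y$ is unbounded below. Choose positive integers $e_1,e_2,\dots$ with $-e_i\in Y$ and $e_{i+1}\ge8e_i$. Call a triple $i<j<k$ \emph{linked} if $n-e_i$, $n-e_j$ and $n-e_k$ all lie in $\B$ for some $n$. We need an infinite set of indices without linked triples. By Ramsey's theorem, it suffices to exclude five indices all of whose triples are linked. Suppose that these exist, and rename them $1,\dots,5$.

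For $i<j\le4$, let $n$ witness the triple $i,j,5$, and put $b_{ij}=n-e_5\in\B$. Since $n>e_5\ge8e_j$, both $n-e_i$ and $n-e_j$ lie in $[7n/8,n]$. By \eqref{M} they belong to one block $M+\Lambda$, where $\Lambda$ is a lacunary set of positive integers. Write them as $M+\mu$ and $M+\mu'$. Then
\[
e_5-e_j>e_j-e_i=\mu-\mu'>\mu',
\]
so $b_{ij}<M$. By \eqref{M} we get $b_{ij}\le M/10$, and hence $0.9M\le e_5-e_j\le1.1M$. Thus $e_5/2\le M\le2e_5$, and the block does not depend on $i$ and $j$.

If two elements of $\Lambda$ differ by $e_j-e_i$, the larger lies in $[7e_j/8,8e_j/7]$. This interval contains at most one element of $\Lambda$, so $\mu=\mu_j$ depends only on $j$. We obtain
\[
b_{ij}=M-e_5+\mu_j+e_i,\qquad \mu_j-e_j+e_i\in\Lambda.
\]
The elements $\mu_3-e_3+e_2$ and $\mu_3-e_3+e_1$ of $\Lambda$ differ by $e_2-e_1$, so the first equals $\mu_2$. It follows that
\[
b_{12}+b_{34}=b_{13}+b_{24}=b_{23}+b_{14}.
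\]
The larger summands $b_{34}$, $b_{24}$ and $b_{14}$ are distinct. This contradicts $r_{\B,2}\le2$.
\end{proof}

\end{document}
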